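\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ot}{\otimes}
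\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On integrable defects in Yang--Baxter spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hermitian defects of finite range between two spin chains which are given by
regular solutions of the Yang--Baxter equation with nondegenerate interaction.
We prove that such a defect conserves the energy current if and only if it is topological,
if and only if it conserves all the higher charges, and if and only if it comes from a
graded $L$-operator. No internal symmetry or reference state is assumed, so the result
covers the XYZ chain. As applications, we describe the integrable defects of the $SU(n)$
and XYZ chains and determine which XYZ chains can be joined by such a defect.
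\end{abstract}

\maketitle

\section{Introduction}

The {\em quantum inverse scattering method} \cite{TF,KS} attaches a spin chain with
infinitely many commuting charges to every regular solution of the Yang--Baxter equation.
It also produces {\em integrable impurities}: at one site of the monodromy matrix, the
$R$-matrix is replaced by another solution of the {\em FRT-relation} \cite{FRT}.
Andrei and Johannesson \cite{AJ} used this to embed a higher spin in the Heisenberg chain.
Impurities obtained by shifting the spectral parameter were later studied by Schmitteckert,
Schwab and Eckern \cite{SSE} and by Eckle, Punnoose and R\"omer \cite{EPR}, who showed that
they do not backscatter. More recently, the same construction has supplied lattice models of
{\em topological defects}; see Sinha, Tavares, Roy and Saleur \cite{STRS} and, for a
categorical approach, Aasen, Fendley and Mong \cite{AFM}.

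The converse problem starts from an arbitrary local perturbation which preserves the
conservation laws of the chain, and asks whether it must arise in this way. In quantum field
theory, strong restrictions on integrable defects were found by Delfino, Mussardo and
Simonetti \cite{DMS}, Konik and LeClair \cite{KL} and Castro-Alvaredo, Fring and G\"ohmann
\cite{CFG}, but there the factorization of scattering is taken as an assumption.
On the lattice, a converse was recently obtained for {\em translation invariant} chains.
Hokkyo \cite{H2} proved that the conservation of the energy current, known as the
{\em Reshetikhin condition}, implies the existence of all the higher charges, and Sanatani,
Shiraishi and Ishii \cite{SSI} proved that it implies the Yang--Baxter equation.
We know of no published counterpart of these results for chains with an impurity.

In this paper, we solve the converse problem for defects which conserve the energy current.
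The chains on the two sides of the defect are given by two $R$-matrices $R^-(u)$ and
$R^+(u)$, which may be different. We require only that their Hamiltonian densities be
Hermitian and {\em nondegenerate} in the sense of Section~\ref{sec2}. This holds for the XYZ
chain with nonzero couplings, the $SU(n)$ chains and the $SO(n)$ chains with $n\neq 4$.
The defect may have any finite range and any finite number of internal states, and it need
not have any symmetry. In Section~\ref{sec3}, we associate a defect with every graded
{\em $L$-operator}, that is, with a sequence of operators
$L_k(u)\colon W_k\ot V\to V\ot W_{k+1}$ which satisfy
\[
R^-(u-v)\,L_{k+1}(u)\,L_k(v)=L_{k+1}(v)\,L_k(u)\,R^+(u-v).
\]

In Section~\ref{sec4}, we prove a unique continuation theorem. If a half-infinite chain is
coupled to an arbitrary system and the energy current remains conserved, then that system
contains the missing half of the chain. It follows that a defect which conserves the energy
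current is topological. It also follows that no weak link, local field or other
nearest-neighbour inhomogeneity conserves the current, unless it can be removed by on-site
unitaries.

Section~\ref{sec5} contains the main result, Theorem~\ref{main}: a defect conserves the
energy current if and only if it comes from an $L$-operator, and in that case it conserves
all the charges. As in \cite{H2}, we construct the charges by showing that the vanishing of
a double commutator forces the vanishing of a single one. The argument of \cite{H2} needs
translation invariance, which is not available here even after the defect has been made
movable. We replace it by an argument based on the Lieb--Robinson bound and the mean ergodic
theorem.

In Section~\ref{sec6}, we turn to the rational and elliptic cases. We show that the
irreducible integrable defects of the $SU(n)$ chain come from irreducible Yangian modules
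and a unitary twist. For the XYZ chain, we use the quantum determinant to show that they come
from finite-dimensional meromorphic $L$-operators. Finally, we find all pairs of XYZ chains
which can be joined by a defect conserving the energy current.

\section{Preliminaries}\label{sec2}

This section fixes the notation for homogeneous chains and for their defects.
Subalgebras and homomorphisms are always unital, and $\tau$ denotes the normalized trace
on a tensor product of matrix algebras.

\subsection{Homogeneous chains}

Let $V=\CC^n$ with $n\geqslant2$, and let $\Ec=\End V$. By an {\em $R$-matrix} we mean a
series $R(u)=1+\ii u h+O(u^2)$ in $(\Ec\ot\Ec)[[u]]$ such that $h=h^*$ and
\begin{equation}\label{ybe}
R_{12}(u-v)\,R_{23}(u)\,R_{12}(v)=R_{23}(v)\,R_{12}(u)\,R_{23}(u-v).
\end{equation}
Multiplying by a scalar series, we assume that $\det R(u)=1$, so that $\tau(h)=0$.
Choose a basis $t_p$, $1\leqslant p<n^2$, of traceless Hermitian matrices and write
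\begin{equation}\label{hdec}
h=1\ot s_0+\sum_{p\geqslant1} t_p\ot s_p .
\end{equation}
We call $R(u)$ {\em nondegenerate} if $1$ and the $s_p$ with $p\geqslant1$ form a basis of
$\Ec$. Equivalently, the form $(x,y)\mapsto\tr h(x\ot y)$ is nondegenerate on traceless
matrices, so the condition is symmetric in the two tensor factors.
Up to additive constants, the $SU(n)$ chain has $h=P$, the permutation operator, and the
$SO(n)$ chain has $h=P-\frac{2}{n-2}\sum e_{ab}\ot e_{ab}$. The former is always
nondegenerate, and the latter is nondegenerate for $n\geqslant3$, $n\neq4$. The XYZ chain has
\begin{equation}\label{xyz}
h=J_1\,\sigma^1\ot\sigma^1+J_2\,\sigma^2\ot\sigma^2+J_3\,\sigma^3\ot\sigma^3 ,
\end{equation}
and it is nondegenerate when $J_1J_2J_3\neq0$.
{\em From now on, all $R$-matrices are nondegenerate.}

Let $\Ac=\bigotimes_{j\in\ZZ}\Ec_j$ be the algebra of local observables, with subalgebras
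$\Ac_{\leqslant k}$, $\Ac_{[j,k]}$ and so on. We write $h_j$ and $R_j(u)$ for $h$ and $R(u)$
acting on the sites $j,j+1$. An {\em interaction} is a formal sum $X=\sum_j x_j$ with
$x_j\in\Ac_{[j-c,j+c]}$ for a fixed $c$. It defines a derivation $\mathsf{X}=[X,\cdot\,]$ of
$\Ac$, and equalities between interactions are understood as equalities of derivations. Set
\begin{equation}\label{charges}
H=Q_2=\sum_j h_j,\qquad B=\sum_j j\,h_j,\qquad Q_{r+1}=\ii\,[Q_r,B].
\end{equation}
In particular, $Q_3=\ii\sum_j[h_j,h_{j+1}]$ is the {\em energy current}.

Consider the automorphisms of $\Ac[[u]]$ given by the $u$-adic limits
\begin{equation}\label{stair}
\lambda_k(u)=\lim_{N\to\infty}\Ad\big(R_{-N}(u)\cdots R_{k-1}(u)\big),\qquad
\rho_k(u)=\lim_{N\to\infty}\Ad\big(R_k(u)\cdots R_N(u)\big).
\end{equation}
Their product $\alpha(u)=\lambda_k(u)\rho_k(u)$ does not depend on $k$. By \eqref{ybe}, the
element $S(u,v)=R_{j+1}(u)\cdots R_k(u)\,R_j(v)\cdots R_{k-1}(v)$ satisfies
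$R_j(u-v)S(u,v)=S(v,u)R_k(u-v)$. Sending one end of the product to infinity, we get
\begin{equation}\label{train}
\begin{aligned}
\lambda_{k+1}(u)\lambda_k(v)&=\lambda_{k+1}(v)\lambda_k(u)\,\Ad R_k(u-v),\\
\rho_{k+1}(v)\rho_k(u)&=\Ad R_k(u-v)\,\rho_{k+1}(u)\rho_k(v).
\end{aligned}
\end{equation}
The following facts are well known; see \cite{Lu,Te,SW}.

\begin{pro}\label{known}
The $Q_r$ are pairwise commuting, translation invariant Hermitian interactions, and
$\alpha(u)=\exp\big(\ii\sum_{r\geqslant1}u^r\sQ_{r+1}/r!\big)$.
\end{pro}

Indeed, the $\alpha(u)$ commute by \eqref{ybe}, and the coefficients of
$\sD(u)=-\ii\,\alpha^{-1}\partial_u\alpha$ are given by translation invariant interactions.
The derivative of \eqref{ybe} at $v=0$ yields $\alpha^{-1}\sB\,\alpha=\sB+\sH-\sD$, whence
$\partial_u\sD=\ii[\sD,\sB]$.

\begin{lem}\label{gen}
The algebra $\Ac_{\leqslant k+1}$ is generated by $\Ac_{\leqslant k}$ and $\sH\Ec_k$.
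\end{lem}

\begin{proof}
For $x\in\Ec_k$ we have $\sH x\equiv\sum_p[t_p,x]\ot s_p$ modulo $\Ac_{\leqslant k}$.
Every $\Ec_k$-subbimodule of $\Ec_k\ot\Ec_{k+1}$ has the form $\Ec_k\ot S$. Since the maps
$x\mapsto[t_p,x]$ are linearly independent, the subbimodule generated by the above sums
contains all $1\ot s_p$. It remains to use nondegeneracy.
\end{proof}

\subsection{Defects}

Fix two $R$-matrices $R^-(u)$ and $R^+(u)$ on $V\ot V$. The superscripts $\pm$ indicate the
objects associated with them.

\begin{defn}
A {\em defect} consists of a full matrix $*$-algebra $\Nc$, two $*$-homomorphisms
$\epsilon^\pm\colon\Ec\to\Nc$ and a Hermitian element $\ell\in\Nc$. Its algebra of
observables is $\Dc=\Ac_{<0}\ot\Nc\ot\Ac_{>0}$. The maps $\epsilon^\pm$ give embeddings
$\iota^-\colon\Ac_{\leqslant0}\to\Dc$ and $\iota^+\colon\Ac_{\geqslant0}\to\Dc$, and the
{\em Hamiltonian} of the defect is
\[
H'=\sum_{j<0}\iota^-(h^-_j)+\ell+\sum_{j\geqslant0}\iota^+(h^+_j).
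\]
\end{defn}

Any Hermitian modification of the chain in a finite window, with or without additional
degrees of freedom, has this form. One takes $\Nc$ to be the algebra of a slightly larger
window, and $\epsilon^\pm$ to be the inclusions of its two extreme sites.

Let $K^\pm=\sum_j x_j^\pm$ be translation invariant interactions. An {\em extension} of the
pair $K^\pm$ is a sum
\[
K'=\sum_{j\leqslant-N}\iota^-(x^-_j)+m+\sum_{j\geqslant N}\iota^+(x_j^+),
\]
where $N$ is large and $m\in\Dc$ is arbitrary. We say that the defect {\em conserves the
energy current} if $Q_3^\pm$ has an extension $Q'_3$ with $[\sH',\sQ_3']=0$.
When no confusion can arise, we omit $\iota^\pm$ in front of symbols which already carry the
superscript $\pm$.

\begin{defn}\label{deftop}
A defect is {\em topological} if $\iota^\pm$ extend to $*$-homomorphisms $\Ac\to\Dc$, with
images $\Ac^\pm=\bigotimes_j\Ec_j^\pm$, and if there are full matrix $*$-subalgebras
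$\Nc_k\supset\Ec_k^-\cup\Ec_k^+$ and Hermitian elements $\ell_k\in\Nc_k$, $k\in\ZZ$, such that
$\Nc_0=\Nc$, $\ell_0=\ell$ and
\begin{equation}\label{move}
\Dc=\Ac^-_{<k}\ot\Nc_k\ot\Ac^+_{>k},\qquad
h_k^-+\ell_{k+1}=\ell_k+h_k^+\qquad\text{for all }k\in\ZZ.
\end{equation}
\end{defn}

Thus $H'=\sum_{j<k}h_j^-+\ell_k+\sum_{j\geqslant k}h_j^+$ for every $k$, and the defect can be
moved to any site by a local change of the tensor product decomposition.
For a topological defect, we write
\[
\Dc_{\geqslant k}=\Nc_k\ot\Ac^+_{>k},\qquad \Dc_{\leqslant k}=\Ac^-_{<k}\ot\Nc_k,\qquad
\Dc_{[j,k]}=\Dc_{\geqslant j}\cap\Dc_{\leqslant k}.
\]
The first two algebras are the commutants of $\Ac^-_{<k}$ and $\Ac^+_{>k}$. For
$j\leqslant k$, the third is a full matrix algebra which contains $\Ac^\pm_{[j,k]}$. Since
$\Dc_{[k,k+1]}=\Nc_k\ot\Ec^+_{k+1}=\Ec_k^-\ot\Nc_{k+1}$, all $\Nc_k$ have the same dimension.
The commutant of $\Ac^-\cup\Ac^+$ is the finite-dimensional $*$-algebra
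$\Cc=\bigcap_k\Nc_k$.

\section{\texorpdfstring{$L$}{L}-operator}\label{sec3}

We now describe the defects which are produced by the inverse scattering method, in the
generality needed for the converse.

\begin{defn}
An {\em $L$-operator} is a sequence of nonzero finite-dimensional Hilbert spaces $W_k$,
$k\in\ZZ$, and series $L_k(u)\in\Hom(W_k\ot V,V\ot W_{k+1})[[u]]$ with the following
properties. The operator $U_k=L_k(0)$ is unitary, $\ell_k=-\ii\,U_k^{-1}L_k'(0)$ is Hermitian,
and
\begin{equation}\label{rll}
\begin{aligned}
&(R^-(u-v)\ot1)\,(1\ot L_{k+1}(u))\,(L_k(v)\ot1)\\
&\qquad=(1\ot L_{k+1}(v))\,(L_k(u)\ot1)\,(1\ot R^+(u-v))
\end{aligned}
\end{equation}
as maps $W_k\ot V\ot V\to V\ot V\ot W_{k+2}$. The {\em defect of the $L$-operator} is given by
\[
\Nc=\End(W_0\ot V),\quad \epsilon^-(x)=U_0^{-1}(x\ot1)U_0,\quad \epsilon^+(x)=1\ot x,\quad
\ell=\ell_0 .
\]
\end{defn}

\begin{rem}
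Identity \eqref{rll} is the FRT-relation on $\bigoplus_kW_k$ for an operator of degree one.
The usual impurities correspond to constant sequences, but the grading cannot be avoided in
general. For example, let $g,g_0$ be unitary, and let
$R^\pm=(1\ot g)R(1\ot g)^{-1}$, where $R$ is the $R$-matrix of the $SU(n)$ chain.
Then $W_k=\CC$ and $L_k=g^kg_0g^{-k}$ satisfy \eqref{rll}. For generic $g$ and $g_0$, this
sequence is not periodic, even up to scalars.
\end{rem}

\begin{pro}\label{Mform}
A defect comes from an $L$-operator if and only if it is topological and there are series
$M_k(u)=1+\ii u\ell_k+O(u^2)$ in $\Nc_k[[u]]$ such that
\begin{equation}\label{rmm}
R_k^-(u-v)\,M_{k+1}(u)\,M_k(v)=M_{k+1}(v)\,M_k(u)\,R_k^+(u-v).
\end{equation}
\end{pro}

\begin{proof}
Given an $L$-operator, use the unitaries $U_j$ to identify $W_j\ot V$ with $V\ot W_{j+1}$.
This identifies $\Dc$ with $\Ac_{<k}\ot\Nc_k\ot\Ac_{>k}$ for every $k$, where
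$\Nc_k=\End(W_k\ot V)$. In terms of $M_k(u)=U_k^{-1}L_k(u)$, relation \eqref{rll} becomes
\eqref{rmm}. Its derivative in $u$ at $u=v=0$ is the second identity in \eqref{move}.

Conversely, for a topological defect, let $\Mc_k=\End W_k$ be the commutant of
$\Ac^-_{<k}\cup\Ac^+_{\geqslant k}$. The two factorizations
$\Nc_k=\Mc_k\ot\Ec_k^+=\Ec_k^-\ot\Mc_{k+1}$ are related by a unitary
$U_k\colon W_k\ot V\to V\ot W_{k+1}$. Then $L_k(u)=U_kM_k(u)$ is the required $L$-operator.
\end{proof}

\section{On the continuation of a half-chain}\label{sec4}

In this section, we work with a single $R$-matrix and abbreviate $\sQ=\sQ_3$.
Like the proofs of nonintegrability by Shiraishi \cite{Sh} and Hokkyo \cite{H1}, the argument
follows the edge of the support of an operator. Its last step is the linear algebra behind
the uniqueness of the Gorini--Kossakowski--Sudarshan form \cite{GKS}.

\begin{thm}\label{cont}
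Let $\Dc$ be any $*$-algebra which contains $\Ac_{\leqslant0}$ as a $*$-subalgebra.
Let $\sH'$ and $\sQ'$ be commuting derivations of $\Dc$ with $(\sH'x)^*=-\sH'(x^*)$.
Suppose that $\sH'=\sH$ on $\Ac_{\leqslant-1}$, and that $\sQ'=\sQ$ on $\Ac_{\leqslant-N}$ for
some $N\geqslant2$. Then the inclusion extends uniquely to a $*$-homomorphism
$\iota\colon\Ac\to\Dc$ such that $\sH'\iota=\iota\sH$.
\end{thm}

\begin{proof}
We construct $\iota$ one site at a time, starting from $k=2-N$. By Lemma~\ref{gen}, each step
is unique. In particular, the result agrees with the given inclusion on $\Ac_{\leqslant0}$.
Suppose that $\Ac_{\leqslant k}$ is embedded in $\Dc$ so that
\begin{equation}\label{ind}
\sH'=\sH\ \text{ on }\Ac_{\leqslant k-1},\qquad \sQ'=\sQ\ \text{ on }\Ac_{\leqslant k-2}.
\end{equation}

Let $\Rc$ be the commutant of $\Ac_{\leqslant k}$ in $\Dc$, so that the commutant of
$\Ac_{\leqslant k-1}$ is $\Ec_k\ot\Rc$. Put $\sH_k=\ad\sum_{j<k}h_j$. The derivation
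$\sH'-\sH_k$, defined on $\Ac_{\leqslant k}\ot\Rc$, vanishes on $\Ac_{\leqslant k-1}$ and
therefore preserves $\Ec_k\ot\Rc$. Hence
\begin{equation}\label{Hprime}
\sH'=\sH_k+\ad\sum_{p\geqslant1}t_p\ot S_p+1\ot\partial\qquad
\text{on }\Ac_{\leqslant k}\ot\Rc,
\end{equation}
where $t_p$ acts on the site $k$. The elements $S_p\in\Rc$ and the derivation $\partial$ of
$\Rc$ are uniquely determined, so the $S_p$ are Hermitian. By nondegeneracy, there is a unique
linear map $\pi\colon\Ec\to\Rc$ with $\pi(1)=1$ and $\pi(s_p)=S_p$ for $p\geqslant1$.
It commutes with $*$. Our goal is to show that
\[
\beta(y,y')=\pi(y)\pi(y')-\pi(yy')
\]
vanishes.

Define $\Pi\colon\Ac\to\Ac_{\leqslant k}\ot\Rc$ by applying $\pi$ on the site $k+1$ and $\tau$
on all further sites. It is a map of $\Ac_{\leqslant k}$-bimodules. Consider
\[
\Gamma=\sH'\Pi-\Pi\sH\ \text{ on }\Ac_{\leqslant k+1},\qquad
\sd=\sQ'-\Pi\sQ\ \text{ on }\Ac_{\leqslant k}.
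\]
The map $\sd$ is a derivation with values in $\Dc$. By \eqref{hdec} and \eqref{Hprime}, for
$w\in\Ac_{\leqslant k}$ and $y\in\Ec_{k+1}$ we have
\begin{equation}\label{Gamma}
\Gamma(w\ot y)=\sum_{p\geqslant1}\big(t_pw\ot\beta(s_p,y)-wt_p\ot\beta(y,s_p)\big)
+w\ot\psi(y),
\end{equation}
where $\psi\colon\Ec\to\Rc$ is linear and $\psi(1)=0$. Thus $\Gamma$ is a map of
$\Ac_{\leqslant k-1}$-bimodules which vanishes on $\Ac_{\leqslant k}$. Since
$[\sH',\sQ']=0$ and $[\sH,\sQ]=0$, we find that
\begin{equation}\label{dH}
\sd\,\sH x=\sH'\sd x+\Gamma\,\sQ x\qquad\text{for }x\in\Ac_{\leqslant k-1}.
\end{equation}

For $x\in\Ac_{\leqslant k-2}$, the right-hand side of \eqref{dH} is zero, because $\sd x=0$ and
$\sQ x\in\Ac_{\leqslant k}$. By Lemma~\ref{gen}, $\sd$ vanishes on $\Ac_{\leqslant k-1}$.
Hence it maps $\Ec_k$ to $\Ec_k\ot\Rc$, and it is given there by $\ad m$ for some
$m\in\Ec_k\ot\Rc$. Now take $x\in\Ec_{k-1}$. We have
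\[
\sH x\equiv\sum_p[t_p,x]\ot s_p\mod\Ac_{\leqslant k-1},\qquad
\sQ x\equiv\ii\sum_p[t_p,x]\ot[s_p\ot1,h]\mod\Ac_{\leqslant k},
\]
where the first tensor factor is now the site $k-1$. The maps $x\mapsto[t_p,x]$ are linearly
independent, so \eqref{dH} gives $[m,y]=\ii\,\Gamma([y\ot1,h])$ for all $y=s_p$.
By nondegeneracy, this holds for all $y\in\Ec_k$. On the other hand, \eqref{Gamma} shows that
\[
\Gamma([y\ot1,h])=2\sum_{p,q\geqslant1}t_p\,y\,t_q\ot\beta(s_p,s_q)+m'y+ym''
\]
for some $m',m''\in\Ec_k\ot\Rc$ which do not depend on $y$. With $t_0=1$, the $n^4$ maps
$y\mapsto t_pyt_q$, $p,q\geqslant0$, are linearly independent. Comparing the coefficients with
$p,q\geqslant1$, we obtain $\beta(s_p,s_q)=0$.

Therefore $\pi$ is a $*$-homomorphism, and $\Pi$ embeds $\Ac_{\leqslant k+1}$ in $\Dc$.
Since $\Gamma=0$ on $\Ac_{\leqslant k}$ and $\sd=0$ on $\Ac_{\leqslant k-1}$, the conditions
\eqref{ind} hold with $k+1$ in place of $k$.
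\end{proof}

Our first consequence allows infinitely many inhomogeneities.

\begin{kor}
Let $H'=\sum_jh'_j$ be a Hermitian nearest-neighbour interaction on $\Ac$ with $h'_j=h_j$ for
$j<0$. Suppose that $\sH'$ commutes with a derivation which equals $\sQ$ far to the left.
Then $H'$ is the image of $H$ under a product of on-site $*$-automorphisms.
\end{kor}

\begin{proof}
Let $\iota$ be given by Theorem~\ref{cont}, and suppose that
$\iota(\Ac_{\leqslant k})=\Ac_{\leqslant k}$. By Lemma~\ref{gen}, $\iota(\Ec_{k+1})$ lies in
$\Ac_{\leqslant k+1}$. It commutes with $\Ac_{\leqslant k}$, so it equals $\Ec_{k+1}$.
\end{proof}

\begin{kor}\label{istop}
A defect which conserves the energy current is topological.
\end{kor}

\begin{proof}
Theorem~\ref{cont} and its mirror image extend $\iota^\pm$ to $\Ac$ so that
$\sH'\iota^\pm=\iota^\pm\sH^\pm$. Suppose that $\Nc_k$ and $\ell_k$ have been found for some
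$k\geqslant0$. Then $\sH'\Ec_k^-\subset\Ec^-_{k-1}\ot\Nc_k\ot\Ec^+_{k+1}$. By Lemma~\ref{gen},
$\Ec^-_{k+1}$ lies in $\Ac^-_{<k}\ot\Nc_k\ot\Ec^+_{k+1}$. As it commutes with
$\Ac^-_{\leqslant k}$, it lies in the commutant of $\Ec_k^-$ in $\Nc_k\ot\Ec^+_{k+1}$, which we
take as $\Nc_{k+1}$. For $x\in\Ec_k^-$ we have
\[
[h^-_{k-1}+\ell_k+h_k^+,x]=\sH'x=[h^-_{k-1}+h_k^-,x].
\]
Hence $\ell_{k+1}=\ell_k+h_k^+-h_k^-$ belongs to $\Nc_{k+1}$, and \eqref{move} holds.
The construction for negative $k$ is symmetric.
\end{proof}

\section{On defects which conserve the energy current}\label{sec5}

We state the classification in Subsection~\ref{sec51} and complete its proof in
Subsection~\ref{sec52}.

\subsection{Classification}\label{sec51}

\begin{thm}\label{main}
Let $R^-(u)$ and $R^+(u)$ be nondegenerate $R$-matrices. For any defect, the following
conditions are equivalent.
\begin{enumerate}
\item[(a)] The defect conserves the energy current.
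\item[(b)] The defect is topological.
\item[(c)] The pairs $Q_r^\pm$, $r\geqslant2$, have pairwise commuting Hermitian extensions
$Q_r'$ with $Q_2'=H'$.
\item[(d)] The defect comes from an $L$-operator.
\end{enumerate}
\end{thm}

\begin{rem}
Some nondegeneracy assumption is necessary. For $h=\sigma^3\ot\sigma^3$ and
$R(u)=e^{\ii uh}$ we have $Q_3=0$, so every defect satisfies (a), including the one which
cuts the chain. We make no claim about degenerate models such as the XX chain. Nor do we
classify the defects which conserve only other charges, such as reflecting boundaries.
\end{rem}

\subsection{Proof of Theorem \ref{main}}\label{sec52}

The implication (c)$\Rightarrow$(a) is trivial, (a)$\Rightarrow$(b) is Corollary~\ref{istop},
and (d)$\Rightarrow$(b) is contained in Proposition~\ref{Mform}. From now on, we fix a
topological defect. We prove (c) in Lemma~\ref{allcharges} and (d) in Lemma~\ref{existL}.

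\begin{lem}\label{bounded}
The operator norms of the $\ell_k$ are bounded.
\end{lem}

\begin{proof}
For $j<k$, the identities \eqref{move} add up to
\begin{equation}\label{summed}
\sum_{j\leqslant s<k}h_s^-+\ell_k=\ell_j+\sum_{j\leqslant s<k}h_s^+ .
\end{equation}
Take the traces of the squares of both sides. Since the $h^\pm$ are traceless, we get
\[
f_k^--f_j^+=(k-j)(\kappa^+-\kappa^-)+\mathrm{const},
\]
where $f_k^-=\tau(\ell_k^2+2h^-_{k-1}\ell_k)$, $f_j^+=\tau(\ell_j^2+2\ell_jh_j^+)$ and
$\kappa^\pm=\tau((h_0^\pm)^2+2h_0^\pm h_1^\pm)$. Both sequences $f^\pm$ are bounded below.
Letting $k\to+\infty$, and separately $j\to-\infty$, we see that $\kappa^+=\kappa^-$.
Thus $f_k^-$ is constant and $\tau(\ell_k^2)$ is bounded. The lemma follows because
$\dim\Nc_k$ is constant.
\end{proof}

Let $\Pc$ be the space of all $z\in\Dc$ for which there is an $N$ such that $\tau(wz)=0$ for
every $w\in\Dc_{\geqslant N}\cup\Dc_{\leqslant-N}$. Traceless matrices are sums of commutators,
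so the factorizations in \eqref{move} give
\begin{equation}\label{Pcomm}
\Pc=[\Ac^-,\Dc]\cap[\Ac^+,\Dc],
\end{equation}
where the brackets denote linear spans. A sequence $(e_k)_{k\in\ZZ}$ is called {\em local} if
$e_k\in\Dc_{[k-c,k+c]}$ for a fixed $c$. For such a sequence and $z\in\Pc$, the sum
$\sum_k\tau(e_kz)$ is finite.

\begin{lem}\label{telescope}
Let $(e_k)$ be a local sequence such that $\sum_k\tau(e_kz)=0$ for all $z\in\Pc$.
Then $e_k=m_k-m_{k+1}$ for some local sequence $(m_k)$.
\end{lem}

\begin{proof}
Let $N>c$ and $N'=N+2c$. An element of the matrix algebra $\Dc_{[-N',N']}$ which is orthogonal
to $\Dc_{[N,N']}$ and $\Dc_{[-N',-N]}$ is also orthogonal to $\Dc_{\geqslant N}$ and
$\Dc_{\leqslant-N}$. By assumption, it is then orthogonal to $\sum_{|k|\leqslant N+c}e_k$.
Hence this sum belongs to $\Dc_{\leqslant-N}+\Dc_{\geqslant N}$. In other words, the set
$\Sigma_N$ of all $m\in\Dc$ with
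\[
m-\sum_{0\leqslant k\leqslant N+c}e_k\in\Dc_{\geqslant N},\qquad
m+\sum_{-N-c\leqslant k<0}e_k\in\Dc_{\leqslant-N}
\]
is nonempty. The $\Sigma_N$ form a decreasing sequence of affine subspaces of the
finite-dimensional space $\Dc_{[-c,c]}$, so they have a common point $m_0$. Define the other
$m_k$ by $e_k=m_k-m_{k+1}$. The two conditions above, with $N$ large, show that
$m_k\in\Dc_{\geqslant k-c}$ and $m_k\in\Dc_{\leqslant k+c}$.
\end{proof}

Let $K^\pm=\sum_jx_j^\pm$ be translation invariant interactions with Hermitian densities.
We say that this pair {\em passes through the defect} if $x_k^--x_k^+=m_k-m_{k+1}$ for a local
sequence $(m_k)$, which can then be chosen Hermitian. In that case
\begin{equation}\label{Kprime}
K'=\sum_{j<k}x_j^-+m_k+\sum_{j\geqslant k}x_j^+
\end{equation}
is a Hermitian extension which does not depend on $k$. Letting $k\to\pm\infty$, we find that
\begin{equation}\label{inter}
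\sK'\iota^\pm=\iota^\pm\sK^\pm .
\end{equation}
By \eqref{Pcomm}, $\sK'$ preserves $\Pc$. Define a linear functional on $\Pc$ by
\[
\phi(z)=\sum_k\tau(\ell_kz).
\]
The next lemma takes the place of the double commutator lemma of \cite{H2}.

\begin{lem}\label{ergodic}
Suppose that $K^\pm$ passes through the defect and that $\phi\circ(\sK')^2=0$.
Then $\phi\circ\sK'=0$.
\end{lem}

\begin{proof}
The interaction $K'$ is bounded and has finite range. It therefore generates a trace
preserving group of automorphisms $\sigma_t=e^{\ii t\sK'}$ of the norm completion of $\Dc$,
and local elements are analytic for it \cite[Sect.~6.2.1]{BR}. By \eqref{inter}, $\sigma_t$
restricts on the closures of $\Ac^\pm$ to the dynamics of the homogeneous interactions $K^\pm$.
The Lieb--Robinson bound \cite{LR}, \cite[Sect.~6.2.1]{BR} for $K^-$ states that, for
$y\in\Ac^-$, there are constants $C,v>0$ such that the distance from $\sigma_t(y)$ to
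$\Ac^-_{<k}$ is at most $Ce^{v|t|-k}$ for all $t$ and all $k\geqslant0$.

Fix $z\in\Pc$. It is a finite sum of commutators $[y,y']$ with $y\in\Ac^-$, and
$\tau(w\,\sigma_t[y,y'])=\tau([w,\sigma_ty]\,\sigma_ty')$. Together with the mirror argument,
this gives constants $C,v>0$ such that
\begin{equation}\label{decay}
|\tau(w\,\sigma_tz)|\leqslant C\|w\|e^{v|t|-k}\qquad
\text{for }w\in\Dc_{\geqslant k}\cup\Dc_{\leqslant-k},\ k\geqslant0 .
\end{equation}
In particular, $F(t)=\sum_k\tau(\ell_k\,\sigma_tz)$ converges uniformly on compact sets.

The differences $m_k-m_{k+1}$ in \eqref{Kprime} are bounded, so $\|m_k\|$ grows at most
linearly. By \eqref{Kprime} and Lemma~\ref{bounded}, $((\sK')^2\ell_k)$ is a local sequence of
polynomial growth. By assumption and Lemma~\ref{telescope}, we have
$(\sK')^2\ell_k=g_k-g_{k+1}$ for a local sequence $(g_k)$, again of polynomial growth. Hence
\[
\frac{d^2}{dt^2}\sum_{|k|\leqslant N}\tau(\ell_k\,\sigma_tz)
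=\tau\big((g_{N+1}-g_{-N})\,\sigma_tz\big).
\]
By \eqref{decay}, the right-hand side tends to zero uniformly on compact sets as $N\to\infty$.
Therefore $F(t)=\phi(z)+\ii t\,\phi(\sK'z)$. Averaging over $0\leqslant t\leqslant T$, we obtain
\begin{equation}\label{average}
\phi(z)+\frac{\ii T}{2}\,\phi(\sK'z)=\sum_k\tau(\ell_kz_T),\qquad\text{where}\quad
z_T=\frac1T\int_0^T\sigma_tz\,dt .
\end{equation}

By \eqref{decay} and Lemma~\ref{bounded}, the terms with $|k|>vT$ contribute $O(1)$ to
\eqref{average}. For any $S>0$, the remaining terms contribute at most
\[
\sum_k|\tau(\ell_kz_S)|+(2vT+1)\,\|z_T-z_S\|_2\,\sup_k\|\ell_k\|,
\]
where $\|x\|_2^2=\tau(x^*x)$. The first sum is finite and does not depend on $T$.
By the mean ergodic theorem, $z_T$ has a limit $z_\infty$ in the norm $\|\cdot\|_2$.
Dividing \eqref{average} by $T$ and letting $T\to\infty$, we get
\[
|\phi(\sK'z)|\leqslant4v\,\|z_\infty-z_S\|_2\,\sup_k\|\ell_k\| .
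\]
It remains to let $S\to\infty$.
\end{proof}

\begin{lem}\label{allcharges}
Every pair $Q_r^\pm$ passes through the defect, and the extensions \eqref{Kprime} can be chosen
so that they commute and $Q_2'=H'$.
\end{lem}

\begin{proof}
We shall use the following consequence of the cyclicity of the trace. If $X=\sum_\nu x_\nu$ is
a formal sum and $y$ commutes with all but finitely many $x_\nu$, then
\begin{equation}\label{pair}
\sum_\nu\tau(x_\nu[y,y'])=\tau([X,y]\,y').
\end{equation}
For a pair of interactions $X^\pm=\sum_jx_j^\pm$ and $z\in\Pc$, put
$\Delta_X(z)=\sum_j\tau((x_j^--x_j^+)z)$. By \eqref{Pcomm} and \eqref{pair}, this depends only
on the derivations $\mathsf X^\pm$. If $K^\pm$ passes through the defect, then \eqref{inter}
gives
\begin{equation}\label{Delta}
\Delta_{[K,X]}=-\Delta_X\circ\sK' .
\end{equation}
Moreover, by \eqref{move}, we have
$\Delta_B(z)=\sum_jj\,\tau((\ell_j-\ell_{j+1})z)=\phi(z)$.

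The pair $Q_2^\pm$ passes through the defect with $m_k=\ell_k$. Suppose that $Q_r^\pm$ does.
By \eqref{charges} and \eqref{Delta}, $\Delta_{Q_{r+1}}=-\ii\,\phi\circ\sQ_r'$. Since
$[Q_r^\pm,Q_{r+1}^\pm]=0$, a second application of \eqref{Delta} gives
$\phi\circ(\sQ'_r)^2=0$. Lemma~\ref{ergodic} now implies that $\Delta_{Q_{r+1}}=0$.
By Lemma~\ref{telescope}, $Q^\pm_{r+1}$ passes through the defect. This proves the first
assertion.

By \eqref{inter}, each $\sQ_s'$ preserves $\Cc$, and so it acts there as an inner derivation.
For $s\geqslant3$, subtract a Hermitian element of $\Cc$ from all the $m_k$ so that $\sQ'_s$
vanishes on $\Cc$. Let $r\geqslant2$ and $s\geqslant3$. The derivation $[\sQ_r',\sQ_s']$
vanishes on $\Ac^\pm$, so it preserves $\Nc$ and equals $\ad c$ for a traceless $c\in\Nc$.
Clearly $c\in\Cc$. Write $Q_r'=\sum_\nu x_\nu$. Then $c$ and $-\sum_\nu\sQ_s'x_\nu$ define the
same derivation of $\Dc$. Since $c^*$ is a sum of commutators, \eqref{pair} yields
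\[
\tau(cc^*)=-\sum_\nu\tau\big((\sQ_s'x_\nu)\,c^*\big)=\sum_\nu\tau(x_\nu\,\sQ_s'c^*)=0 .
\]
Thus $c=0$, as required.
\end{proof}

\begin{lem}\label{existL}
The defect comes from an $L$-operator.
\end{lem}

\begin{proof}
Consider the automorphism
$\alpha'(u)=\exp\big(\ii\sum_{r\geqslant1}u^r\sQ'_{r+1}/r!\big)$ of $\Dc[[u]]$. By
Lemma~\ref{allcharges}, Proposition~\ref{known} and \eqref{inter}, we have
\[
\alpha'(u)\alpha'(v)=\alpha'(v)\alpha'(u),\qquad \alpha'(u)\,\iota^\pm=\iota^\pm\alpha^\pm(u).
\]
Define automorphisms $\lambda_k(u)$ and $\rho_k(u)$ of $\Dc[[u]]$ by \eqref{stair}, using
$R_j^-(u)$ in the former and $R_j^+(u)$ in the latter. They satisfy \eqref{train}, with $R^-_k$
in the first identity and $R^+_k$ in the second.

On $\Ac^-_{<k}$ we have $\alpha'=\lambda_k$ and $\rho_k=1$. On $\Ac^+_{>k}$ we have
$(\alpha')^{-1}=\rho_k^{-1}$ and $\lambda_k=1$. Hence $\lambda_k^{-1}\alpha'\rho_k^{-1}$ fixes
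both algebras pointwise. It therefore preserves $\Nc_k[[u]]$ and is inner there. Thus
\[
\alpha'(u)=\lambda_k(u)\,\Ad M_k(u)\,\rho_k(u)
\]
for a series $M_k(u)\in\Nc_k[[u]]$ with $M_k(0)=1$ and $\det M_k(u)=1$. The terms of first order
in $u$ show that $M_k'(0)=\ii(\ell_k-\tau(\ell_k))$.

Now $\lambda_k$ commutes with $\Ad M_{k+1}$ and $\rho_{k+1}$, while $\rho_{k+1}$ commutes with
$\Ad M_k$. Consequently,
\[
\alpha'(u)\alpha'(v)=\lambda_{k+1}(u)\lambda_k(v)\,
\Ad\big(M_{k+1}(u)M_k(v)\big)\,\rho_{k+1}(u)\rho_k(v).
\]
By \eqref{train}, this equals
\[
\lambda_{k+1}(v)\lambda_k(u)\,
\Ad\big(R_k^-(u-v)M_{k+1}(u)M_k(v)R_k^+(u-v)^{-1}\big)\,\rho_{k+1}(v)\rho_k(u).
\]
Comparing with $\alpha'(v)\alpha'(u)$, we see that \eqref{rmm} holds up to a scalar series with
constant term $1$. All factors in \eqref{rmm} have determinant $1$ in $\Dc_{[k,k+1]}$, so this
series equals $1$. Finally, $\tau(\ell_k)=\tau(\ell)$ for all $k$ by \eqref{move}. We multiply
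every $M_k(u)$ by $e^{\ii u\tau(\ell)}$ and apply Proposition~\ref{Mform}.
\end{proof}

\section{On defects in the rational and elliptic cases}\label{sec6}

We now make Theorem~\ref{main} explicit for the $SU(n)$ and XYZ chains. Except in
Corollary~\ref{join}, we assume that $R^-=R^+=R$. The normalization of $R(u)$ is then irrelevant
in \eqref{rll}.

\subsection{Irreducible defects}

A topological defect is called {\em irreducible} if $\Cc=\CC$. In general, $\sH'$ acts on $\Cc$
as $\ad c$ for a Hermitian $c\in\Cc$. Write $1$ as a sum of minimal projections of $\Cc$ which
commute with $c$. These projections commute with $\Ac^\pm$ and with all $\ell_k$. Hence every
topological defect is a finite direct sum of irreducible ones.

An {\em intertwiner of degree $d$} of an $L$-operator is a sequence of maps
$\varphi_k\colon W_k\to W_{k+d}$ such that
$(1\ot\varphi_{k+1})L_k(u)=L_{k+d}(u)(\varphi_k\ot1)$.

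\begin{lem}\label{irred}
Consider an $L$-operator whose defect is irreducible.
\begin{enumerate}
\item Intertwiners of degree zero are scalars. If there is a nonzero intertwiner of degree
$d$, then $W_{k+d}$ and $W_k$ can be identified unitarily so that $L_{k+d}=L_k$.
\item The solutions $(M_k)\in\prod_k\Nc_k((u))$ of the system
\begin{equation}\label{linear}
R_k^-(u)\,M_{k+1}=M_k\,R_k^+(u),\qquad k\in\ZZ,
\end{equation}
form a one-dimensional space over $\CC((u))$.
\item If a multiple of $R(u)$ has entries in a subfield $F$, $\CC\subset F\subset\CC((u))$, then
so do all $L_k(u)$, after multiplication by a common series in $1+u\CC[[u]]$.
\end{enumerate}
\end{lem}

\begin{proof}
A sequence $c_k\in\End W_k$ with $(1\ot c_{k+1})U_k=U_k(c_k\ot1)$ defines an element of $\Cc$,
so it is a constant scalar. As the $U_k$ are unitary, this applies to $\varphi_k^*\varphi_k$ for
any intertwiner $\varphi$. This proves (1).

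Setting $v=0$ in \eqref{rmm} gives a solution of \eqref{linear}. In any nonzero solution, all
$M_k$ have the same lowest order coefficient, because $R(0)=1$. This coefficient lies in
$\bigcap_k\Nc_k=\CC$. Hence a solution with $\tau(M_0)=0$ is zero, which proves (2).

Finally, \eqref{linear} expresses each $M_k$ in terms of $M_0$. The conditions
$M_k\in\Nc_k((u))$ are then linear equations on $M_0$ with coefficients in $F$. Thus the
solution with $\tau(M_0)=1$ is defined over $F$, which proves (3).
\end{proof}

\subsection{The \texorpdfstring{$SU(n)$}{SU(n)} chain}

Let $R(u)=1+\ii uP$. Recall \cite{Mo} that a module for the Yangian ${\rm Y}(\mathfrak{gl}_n)$ is
given by a matrix $T(x)=1+O(x^{-1})$ whose operator entries satisfy
\[
(x-y)\,[T_{ab}(x),T_{cd}(y)]=T_{cb}(x)T_{ad}(y)-T_{cb}(y)T_{ad}(x).
\]
We call a module on a finite-dimensional Hilbert space $W$ {\em unitary} if $T(x)$ is rational
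and $T(-\ii u)$ is a multiple of a unitary operator for all real $u$ outside its poles.
We identify $W\ot V$ with $V\ot W$ by the flip.

\begin{thm}
Every irreducible defect of the $SU(n)$ chain which conserves the energy current comes from a
constant $L$-operator
\begin{equation}\label{yang}
L_k(u)=f(u)\,g\,T(-\ii u),
\end{equation}
where $g\in U(n)$, the matrix $T(x)$ defines an irreducible unitary
${\rm Y}(\mathfrak{gl}_n)$-module, and $f(u)$ is a scalar Laurent series. Conversely, for every
such $g$ and $T(x)$, a suitable $f(u)$ makes \eqref{yang} an $L$-operator, and its defect
conserves all the charges.
\end{thm}

\begin{proof}
By Theorem~\ref{main} and Lemma~\ref{irred}(3), the defect comes from an $L$-operator which is
rational after removing a scalar factor. By \eqref{linear}, all $L_k(u)$ have the same order
$\nu$ at $u=\infty$. Regard the entries $L_{ab}(u)$ as operators on $\bigoplus_kW_k$. Then
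\eqref{rll} reads
\begin{equation}\label{entries}
\ii(u-v)\,[L_{ab}(u),L_{cd}(v)]=L_{cb}(v)L_{ad}(u)-L_{cb}(u)L_{ad}(v).
\end{equation}
The terms of order $u^{\nu+1}$ show that the leading coefficients $G_{ab}$ of the $L_{ab}(u)$
are intertwiners of degree one. At least one of them is nonzero. By Lemma~\ref{irred}(1), we may
assume that $W_k=W$ and $L_k=L$ for all $k$. The $G_{ab}$ then define intertwiners of degree
zero, so they are scalars.

Let $\dagger$ denote the operation of applying $*$ to the coefficients of a series. We have
$R^\dagger=(1+u^2)R^{-1}$, so $((M_k^\dagger)^{-1})$ is also a solution of \eqref{linear}.
By Lemma~\ref{irred}(2), $L^\dagger L$ is a scalar. Hence $L(u)$ is a multiple of a unitary for
real $u$, and the matrix $G$ is a nonzero multiple of some $g\in U(n)$. By \eqref{entries},
$T(x)=(\ii x)^{-\nu}G^{-1}L(\ii x)$ defines a unitary Yangian module. If $W'\subset W$ is a
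submodule, then the unitary $L(0)$ maps $W'\ot V$ onto $V\ot W'$. The orthogonal projection onto
$W'$ thus lies in $\Cc$, and the module is irreducible.

For the converse, choose $f(u)$ so that \eqref{yang} is analytic and unitary for small real $u$,
and apply Theorem~\ref{main}.
\end{proof}

\subsection{The XYZ chain}

Let $J_1,J_2,J_3$ be real and nonzero. The density \eqref{xyz} comes from Baxter's $R$-matrix or
one of its degenerations \cite{Bax,TF}, possibly after permuting the axes and conjugating by
some $1\ot\sigma^a$. We need only three of its properties: it is meromorphic on $\CC$, it
commutes with all $\sigma^a\ot\sigma^a$, and, suitably normalized, it has rank one at some point
$\eta$. The next proof uses the classical fusion argument for the centrality of the quantum
determinant; see \cite{KS}.

\begin{thm}
Every irreducible defect of the XYZ chain which conserves the energy current comes from an
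$L$-operator which is meromorphic up to a scalar factor and satisfies $W_{k+2}=W_k$ and
$L_{k+2}=L_k$. In particular, it is given by a solution of the FRT-relation on the
finite-dimensional space $W_0\oplus W_1$.
\end{thm}

\begin{proof}
By Theorem~\ref{main} and Lemma~\ref{irred}(3), we may assume that all $L_k(u)$ are
meromorphic. We omit the identity tensor factors. Let $\xi$ span the image of $R(\eta)$.
It is a joint eigenvector of the $\sigma^a\ot\sigma^a$, and $R(\eta)$ is a multiple of the
projection onto $\xi$. By \eqref{rll} at $u=v+\eta$, there are maps
$D_k(v)\colon W_k\to W_{k+2}$ such that
\[
L_{k+1}(v)\,L_k(v+\eta)\,(w\ot\xi)=\xi\ot D_k(v)w\qquad\text{for }w\in W_k .
\]
They are invertible for generic $v$.

In the same way, \eqref{ybe} shows that $\Phi(v)=R_{23}(v)R_{12}(v+\eta)$ maps $x\ot\xi$ to
$\xi\ot\delta(v)x$ for a generically invertible $\delta(v)\in\End V$. Since $\Phi(v)$ commutes
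with all $\sigma^a\ot\sigma^a\ot\sigma^a$, the matrix $\delta(v)$ commutes with all $\sigma^a$
and is a scalar. Two applications of \eqref{rll} give
\[
\Phi(v-u)\,L_{k+2}(v)L_{k+1}(v+\eta)L_k(u)=L_{k+2}(u)L_{k+1}(v)L_k(v+\eta)\,\Phi(v-u).
\]
Applying both sides to $w\ot x\ot\xi$ and cancelling $\delta(v-u)$, we obtain
\[
(1\ot D_{k+1}(v))\,L_k(u)=L_{k+2}(u)\,(D_k(v)\ot1).
\]
Thus $(D_k(v))$ is a nonzero intertwiner of degree two for generic $v$, and
Lemma~\ref{irred}(1) completes the proof.
\end{proof}

We conclude with defects between two different chains.

\begin{kor}\label{join}
Two XYZ chains with nonzero real couplings $J^-_a$ and $J^+_a$ can be joined by a defect which
conserves the energy current if and only if $J^+$ is obtained from $J^-$ by a permutation and an
even number of sign changes.
\end{kor}

\begin{proof}
A permutation of the couplings is realized by a common rotation of all the spins, and a change
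of two signs by a rotation of every second spin. Applying these rotations to the right half of a
homogeneous chain, we obtain the required defect.

Conversely, suppose that such a defect exists. By Corollary~\ref{istop}, it satisfies
\eqref{summed}. Each side of \eqref{summed} is the Hamiltonian of an open chain with one
boundary term, and these terms are bounded by Lemma~\ref{bounded}. The cumulants
$\partial_\beta^s\log\tau(e^{\beta X})|_{\beta=0}$ of such a Hamiltonian $X$ are sums over
connected clusters of $s$ terms, so the boundary contributes $O(1)$ to each of them. Letting
$k-j\to\infty$, we see that the two homogeneous chains have the same cumulants per site.

Put $p=\sum_aJ_a^2$ and $e=\sum_{a<b}J_a^2J_b^2$. From \eqref{xyz} we compute
\[
\tau(h^2)=p,\qquad \tau(h^3)=-6J_1J_2J_3,\qquad \tau(h^4)=p^2+4e,
\]
as well as $\tau(h_0^2h_1^2)=p^2$ and $\tau(h_0h_1h_0h_1)=p^2-4e$. Hence the cumulants per site
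of orders $2$, $3$ and $4$ are $p$, $-6J_1J_2J_3$ and $-2p^2-4e$. They determine the sign of
$J_1J_2J_3$ and the cubic polynomial with roots $J_a^2$, which implies the assertion.
\end{proof}

\end{document}
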